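\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\arabic*)}
\setlist[itemize]{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\res}{res}
\def\eps{\varepsilon}

\title{An Active-Set Method with Optimal Exponent for \\ Single-Seed Local Hypergraph Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local clustering algorithm starts at one vertex of a sparse cut and looks for a comparably sparse cut while reading only a small part of the input.
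For hypergraphs of rank $r$, the known single-seed guarantees either lose a polynomial factor in $r$ or depend on additional assumptions.
It has been open what can be achieved for an arbitrary target set.

We determine the complexity of this problem up to a constant in the exponent.
For every target set of volume at most $k$ and conductance at most $\phi$, we give a deterministic algorithm that finds a set of conductance at most $(1+\eps)\phi$ in time $k^{O((\log r)/\eps)}$, from an $\Omega(\eps)$ fraction of the seeds in the target.
With conductance $3\phi$, it succeeds from half of the seeds in time $k^{O(\log r)}$.
We prove that $k^{\Omega((\log r)/\eps)}$ queries are necessary when $r \ge 1/\eps$, that $k^{\Omega(\log r)}$ queries are necessary for any constant factor, and that no Cheeger-type guarantee is possible with $\poly(k,r)$ queries.
The algorithm extends to vertex expansion.
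For directed multigraphs, in contrast, we prove an exponential lower bound.

The algorithm applies the active-set method of Wei and Yang for PageRank to a nonlinear push rule.
It computes the settled state of the rule on the current set by minimum cuts and then activates the boundary vertices that overflow.
The main step of the analysis bounds the mass that this rule can lose through the boundary of the target.
\end{abstract}

\section{Introduction}\label{sec:intro}

Spielman and Teng~\cite{ST04} introduced local clustering, in which the cost of finding a sparse cut near a seed must depend on the size of the cut's small side and not on the size of the graph.
The standard guarantee is due to Andersen, Chung, and Lang~\cite{ACL07}.
If a target set has volume $k$ and conductance $\phi$, then from most of its vertices a PageRank computation finds a set of conductance $O(\sqrt{\phi\log k})$.
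Nothing else is assumed about the target.

Extending this theorem to hypergraphs has proved difficult.
One can replace each hyperedge by a weighted clique, but this distorts cuts by a factor of order $r$, the largest size of a hyperedge.
The resulting bound $O(\sqrt{r\phi\log k})$ says nothing once $\phi \ge 1/r$.
Several works therefore use nonlinear diffusions that act on the hypergraph itself~\cite{TMIY20,LVSLG21,ACDOT23}.
Their Cheeger-type guarantees require additional conditions on the target, and Ameranis, Chen, DePavia, Orecchia, and Tani~\cite{ACDOT23} pose it as an open question whether their condition can be proved.
Flow-based methods~\cite{VBK20,FLY21,CDR26} instead start from a seed \emph{set} that overlaps the target substantially.
This leaves the basic question: from a single seed in an arbitrary target, how sparse a cut can be found in a hypergraph, and at what cost?

We answer this question for constant and near-one approximation factors.
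No loss in $r$ and no square root is needed in the conductance.
The rank enters the running time instead, as a factor $\log r$ in the exponent, and this factor cannot be avoided.

Our starting point is the recent method of Wei and Yang~\cite{WY26} for approximate PageRank.
They push mass to convergence inside an active set, compute the limit directly, and enlarge the set where the boundary receives too much.
Each active vertex retains mass proportional to its degree, which bounds the volume of the set however slowly the pushes converge.
They use this scheme to remove a polynomial dependence on the teleportation parameter.
We use it to make a different, strongly nonlinear diffusion local.

\subsection{Problem Formulation}

Let $H=(V,E)$ be a hypergraph whose hyperedges have at most $r \ge 2$ members.
Parallel hyperedges are allowed.
Let $d(v)$ be the number of hyperedges containing $v$, let $\vol(S) := \sum_{v\in S} d(v)$, and let $\partial S$ be the set of hyperedges that meet both $S$ and $V\setminus S$.
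Given vertex weights $\mu \ge 0$, define, for $\mu(S)>0$,
\[
	\Phi_\mu(S) := \frac{|\partial S|}{\mu(S)}, \qquad \Phi(S) := \Phi_d(S) = \frac{|\partial S|}{\vol(S)}.
\]
We call $\Phi(S)$ the conductance of $S$.
It agrees with the two-sided definition when $\vol(S)\le\vol(V)/2$, which holds for all our outputs in the local regime, where the volume of the input is at least twice the exploration budget.

\paragraph{Local access.}
An algorithm is given the name of a seed and may ask only about vertices and hyperedges whose names it has seen.
In the upper bounds, reading a degree, a weight, or one entry of an incidence list costs one step.
In the lower bounds we are more generous: one \emph{query} to $v$ returns all hyperedges at $v$ with all their members.
The output must consist of queried vertices, which costs at most one extra query per output vertex.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
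Given a seed $s$, integers $k\ge N\ge1$, $\gamma>0$, and $\eps\in(0,1]$, let
\begin{equation}\label{eqn:K}
	K := 2k\,(2r)^{\lceil 12\log_2(2N)/\eps\rceil} = k\cdot(2N)^{O((\log r)/\eps)}.
\end{equation}
There is a deterministic local algorithm, running in time polynomial in $K$ and the bit lengths of its numerical inputs, with the following property.
Every set $C$ with $\vol(C)\le k$, $|\partial C|\le N$, and $\Phi_\mu(C)\le\phi<\gamma$ has a subset $C^{\mathrm g}$ such that:
\begin{itemize}
	\item $\mu(C^{\mathrm g})\ge(1-\phi/\gamma)\,\mu(C)$;
	\item if $s\in C^{\mathrm g}$, the algorithm returns a set $A$ with $\Phi_\mu(A)<(1+\eps)\gamma$ and $\vol(A)\le K$.
\end{itemize}
\end{theorem}

One can always take $N=k$.
With $\gamma=2\phi$ and $\eps=1/2$, half of the seeds yield conductance below $3\phi$ in time $k^{O(\log r)}$.
With $\gamma=(1+\eps/3)\phi$ and accuracy $\eps/3$, an $\eps/4$ fraction of the seeds yield conductance below $(1+\eps)\phi$ in time $k^{O((\log r)/\eps)}$.
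Our second result shows that both exponents are optimal.

\begin{theorem}\label{thm:lower}
In each of the cases below, there is a random hypergraph of rank at most $r$ on $\poly(q,k,r)$ vertices with a set $C$ satisfying $\vol(C)\le k$ and $\Phi(C)\le\phi$, for which the following holds.
From any seed in $C$, any algorithm that makes at most $q$ queries fails, with probability at least $1/2$, to return a set of conductance at most $\psi$.
\begin{enumerate}
	\item For integers $r>a\ge4$ and $\ell\ge1$: \ $k=a^{6\ell}$, $\phi=1/a$, $\psi=1/2$, and $q=\frac14k^{\log(r/a)/(6\log a)}$.
	\item For $0<\eps\le1/12$, $r\ge1/\eps$, and infinitely many $k$: \ $\psi=(1+\eps)\phi$ for some $\phi\in(0,1)$, and $q=k^{\Omega((\log r)/\eps)}$.
\end{enumerate}
\end{theorem}

For constant $a$, case (1) gives $k^{\Omega(\log r)}$ queries for every constant approximation factor.
For constant $\ell$ and $r=k$, it gives $\phi=k^{-1/(6\ell)}$ and $q=\frac14k^{\ell-1/6}$.
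Hence no algorithm with $\poly(k,r)$ queries can guarantee conductance $\phi^{c}\polylog|V|$ for any fixed $c>0$.
In particular, the theorem of~\cite{ACL07} has no analogue with a rank-free guarantee and polynomial cost.

\paragraph{Consequence for vertex expansion.}
The vertex expansion of a set $C$ in a graph is the number of its neighbors outside $C$ divided by $|C|$.

\begin{corollary}\label{cor:vertex}
Let $G$ be a graph of maximum degree $\Delta\ge2$, and let $C$ have at most $k$ vertices and vertex expansion at most $\phi\le1/12$.
Given $k$ and $\phi>0$, from at least half of the seeds in $C$, a deterministic local algorithm finds a set of vertex expansion at most $4\phi$ in time $(2k)^{O(\log\Delta)}$.
\end{corollary}

Our last result shows that the positive answer does not carry over to directed cuts.
In a directed multigraph, let volume count both in- and out-arcs, and let the conductance of $S$ be $\min\{|\delta^+(S)|,|\delta^-(S)|\}/\vol(S)$, as in~\cite{Yos16,LTW23}.
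A query returns all arcs entering and leaving a vertex.

\begin{theorem}\label{thm:directed}
Fix $j\ge1$, and let $L$ be a sufficiently large power of two.
There is a random directed multigraph with a set $C$ of volume at most $k=3L^{j^2+2j+2}$ and conductance at most $3L^{-j-2}$, for which the following holds.
From seeds making up a $1-10/L$ fraction of $\vol(C)$, any algorithm that makes at most $2^{L/2}$ queries fails, with probability at least $1/2$, to return a set of conductance below $1/(6L^2)$.
\end{theorem}

Thus, for every $c>0$, a guarantee of $\phi^c\polylog k$ in directed multigraphs requires $2^{k^{\Omega(1)}}$ queries.

\paragraph{Remark (The output set).}
The output in Theorem~\ref{thm:main} need not contain the seed, and its volume may exceed $k$.
The proof shows that the explored region contains a subset of $C$ that meets the conductance bound.
So volume at most $k$ is achievable with the same queries, but we do not claim to find such a subset in time $\poly(K)$.

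\paragraph{Remark (The earlier assumptions).}
We settle the algorithmic question by using a different diffusion.
We neither prove nor refute the particular conditions of~\cite{TMIY20,LVSLG21,ACDOT23}.

\section{Overview}\label{sec:overview}

We first describe the idea for ordinary graphs and then explain what changes for hyperedges.

\paragraph{The gated push rule.}
Place mass $K$ on the seed and give every vertex a \emph{level} $y(v)\ge0$.
A vertex keeps $d(v)$ units for itself and raises its level until it has disposed of the rest.
It sends exactly $y(v)$ units along each edge to a lower neighbor, nothing to a higher neighbor, and any amount up to $y(v)$ to a neighbor at the same level.
Unlike a random walk, this rule sends the same amount along a gentle slope as along a steep one.
A long path inside the target therefore competes on equal terms with an edge that leaves the target.

\paragraph{The active set.}
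We do not simulate these pushes.
As in~\cite{WY26}, we compute a settled state on an active set $U$, treating all other vertices as sinks.
We then activate the sinks that received more than their degree, and repeat.
An activated vertex stays full in all later states, so $\vol(U)\le K$.
For the gated rule, a settled state can be found by minimum cuts, from the highest level downward.

\paragraph{Why mass stays in the target.}
After discarding a small part of the target, we obtain a set $S$ whose boundary cannot be reduced much by deleting vertices.
Suppose that no explored subset of $S$ is a sparse cut.
Then a subset that touches $i$ boundary edges of $S$ must have $\Omega(\eps i)$ edges into the rest of $S$.
Apply this to the part of $S$ above the level of the $i$-th highest boundary edge.
Each of those inner edges carries at least as much as that boundary edge does.
So the $i$-th leak removes only an $O(1/(\eps i))$ fraction of the remaining mass, and all $N$ leaks together lose a factor $N^{O(1/\eps)}$.
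If $K$ exceeds $k$ by more than this factor, then $S$ retains more mass than it can hold, a contradiction.

\paragraph{Hyperedges.}
A boundary hyperedge may contain several vertices of $S$ and many outside vertices.
It is then a leak and also a connection within $S$, possibly the only one.
Treating it as $r$ separate edges would put $r$ into the exponent.
We route the mass entering a hyperedge through one gate and then distribute it to the members through further gates.
The hyperedge can then leak only as much as a single edge, and it lifts the flow to each lower member to at least a $1/r$ share.
We show that the factor $r$ is paid $O(1/\eps)$ times for each doubling of the number of boundary hyperedges met.
The total loss is $r^{O((\log N)/\eps)}=N^{O((\log r)/\eps)}$.

\section{Other Related Work}\label{sec:related}

\paragraph{Faster local PageRank.}
Cui, Wei, and Yang~\cite{CWY26} and Li, Xu, Yang, and Zhou~\cite{LXYZ26} improve the running time of~\cite{WY26}.
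The latter obtain conductance $O(\sqrt{\phi\log k})$ in graphs in time $k^{1+o(1)}$.
These results concern the linear push rule and keep its conductance guarantee.

\paragraph{Flow-based diffusions.}
In graphs, the square root can be avoided for well-connected targets~\cite{OZ14,WFHMR17} or with a seed set that overlaps the target~\cite{FWY20}.
The capacity releasing diffusion of Wang, Fountoulakis, Henzinger, Mahoney, and Rao~\cite{WFHMR17} lets the capacity of an edge grow with the label of its tail, and our rule is close to it in spirit.

\paragraph{Tools from elsewhere.}
Up to reversing arcs, our gate conditions are those of the thin flows of Koch and Skutella~\cite{KS11}, who also compute such flows by successive sparsest cuts.
The comparison in Lemma~\ref{lem:full} follows the uniqueness proof of Cominetti, Correa, and Larr\'e~\cite{CCL15}.
Splitting a hyperedge into two nodes is due to Lawler~\cite{Law73}.
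Lemma~\ref{lem:trim} is a form of the trimming used in expander decomposition~\cite{SW19}.
The exponent in Theorem~\ref{thm:lower}(1) is a local analogue of the log-density threshold for planted dense subgraphs~\cite{BCCFV10}.
The new ingredient in the upper bound is the leak bound, Lemma~\ref{lem:leak}.

\paragraph{Directed graphs.}
Andersen, Chung, and Lang~\cite{ACL08} study local partitioning of directed graphs for a conductance defined through the stationary distribution.
Theorem~\ref{thm:directed} concerns the conductance defined by counting arcs.

\section{The Active-Set Algorithm}\label{sec:algorithm}

This section proves Theorem~\ref{thm:main} and Corollary~\ref{cor:vertex}.

\paragraph{Notation.}
We use a directed network whose \emph{nodes} are the vertices of $H$ together with two nodes $e^-,e^+$ for each hyperedge $e$.
Its arcs are $(e^-,e^+)$, and $(v,e^-)$ and $(e^+,v)$ for $v\in e$.
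We set $d(e^-)=d(e^+):=0$.
For $U\subseteq V$, let $\widehat U$ consist of $U$ and the nodes $e^\pm$ of all hyperedges that meet $U$.
Let $\Gamma(U)$ be the set of members of these hyperedges that lie outside $U$.
Every arc leaving $\widehat U$ ends in $\Gamma(U)$.
For a flow $x$ on the arcs, the \emph{residue} of a node is
\[
	\res(u) := K\cdot\mathbf 1[u=s]+\sum_{w}x(w,u)-\sum_w x(u,w).
\]
The residues sum to $K$.
For a function on nodes and a set $A$, we write $\res(A)$, $d(A)$, and so on for the sum over $A$.

\subsection{Algorithm Description}

\begin{definition}[Settled state]\label{def:state}
A settled state for $U\ni s$ consists of levels $y\ge0$, vanishing outside $\widehat U$, and a flow $x$ such that:
\begin{enumerate}
	\item every arc satisfies $0\le x(u,w)\le y(u)$, with $x(u,w)=y(u)$ if $y(u)>y(w)$ and $x(u,w)=0$ if $y(u)<y(w)$;
	\item every $u\in\widehat U$ satisfies $\res(u)\le d(u)$, with equality if $y(u)>0$.
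\end{enumerate}
\end{definition}

A node at level zero sends nothing, so all residues are nonnegative.
In particular, flow is conserved at the nodes $e^\pm$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\texttt{ActiveSetCluster}$(s,k,N,\gamma,\eps)$}\label{alg:main}
\lIf{$d(s)>k$}{\Return{\textup{failure}}}
set $K$ by \eqref{eqn:K} and $U\gets\{s\}$\;
\While{$\Gamma(U)\ne\varnothing$}{
	compute a settled state $(y,x)$ for $U$ by Lemma~\ref{lem:solve}\;
	$T\gets\{v\in\Gamma(U):\res(v)>d(v)\}$\;
	\lIf{$T=\varnothing$}{\textbf{break}}
	$U\gets U\cup T$\;
}
find $A\subseteq U$ minimizing $|\partial A|-(1+\eps)\gamma\,\mu(A)$\;
\Return{$A$ \textup{if the minimum is negative, and failure otherwise}}\;
\end{algorithm}

The final minimization is one minimum cut computation on $\widehat U\cup\Gamma(U)$, with capacity $1$ on the arcs $(e^-,e^+)$ and infinite capacity on the other arcs~\cite{Law73}.
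The next lemma takes the place of the linear solve in~\cite{WY26}.

\begin{lemma}\label{lem:solve}
Suppose that $U\ni s$ is connected through the hyperedges that meet it and that $\Gamma(U)\ne\varnothing$.
Then a settled state for $U$ exists and can be computed in time $\poly(r,\vol(U),\log K)$.
\end{lemma}

\begin{proof}
We assign levels in decreasing order.
Let $R\subseteq\widehat U$ be the set of nodes not yet assigned, initially $\widehat U$.
For $u\in R$, let $\sigma(u)$ be $K\cdot\mathbf 1[u=s]$ plus the flow already sent to $u$.
For $A\subseteq R$, let $\kappa(A)$ be the number of arcs from $A$ to $(R\setminus A)\cup\Gamma(U)$.
Let $\lambda$ be the least nonnegative number such that
\begin{equation}\label{eqn:peel}
	\sigma(A)-d(A)\le\lambda\,\kappa(A)\qquad\text{for all }A\subseteq R.
\end{equation}
Initially every node of $\widehat U$ can reach $\Gamma(U)$, so $\kappa(A)>0$ for nonempty $A$, and $\lambda$ is finite.
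If $\lambda=0$, assign level zero to all of $R$ and stop.
Applying \eqref{eqn:peel} to singletons gives condition (2) for these nodes.

If $\lambda>0$, let $A$ be the union of all sets for which \eqref{eqn:peel} is tight.
It is nonempty, and it is tight because $\kappa$ is submodular.
Assign level $\lambda$ to $A$, and send $\lambda$ along each of the $\kappa(A)$ arcs.
It remains to choose flows in $[0,\lambda]$ on the arcs inside $A$ that leave residue $d(u)$ at each $u\in A$.
By the max-flow min-cut theorem, this is possible if the total surplus of $A$ is zero and the surplus of each $B\subseteq A$ is at most $\lambda$ times the number of arcs from $B$ to $A\setminus B$.
The first condition is the tightness of $A$, and the second is \eqref{eqn:peel} for $B$.

Now remove $A$ from $R$, and write $\sigma',\kappa'$ for the updated functions.
For nonempty $B\subseteq R\setminus A$, inequality \eqref{eqn:peel} is strict for $A\cup B$.
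Subtracting the equality for $A$ gives $\sigma'(B)-d(B)<\lambda\,\kappa'(B)$.
So the next level is finite and strictly smaller.
All arcs not assigned a flow carry zero, and condition (1) holds by construction.

Let $M=O(r\vol(U))$ be the number of arcs involved.
There are $O(M)$ levels.
Each is found by the discrete Newton method with $O(M)$ minimum cuts, since $\kappa$ takes at most $M+1$ values.
Each level multiplies the common denominator by an integer at most $M$, so all numbers have $O(M\log M+\log K)$ bits.
\end{proof}

\subsection{Correctness Analysis}

We begin with the monotonicity that keeps the algorithm local.

\begin{lemma}\label{lem:full}
Let $(y,x)$ be a settled state for $U$, and let $v\in\Gamma(U)$ have $\res(v)>d(v)$.
Then every settled state $(y',x')$ for a set $U'\supseteq U\cup\{v\}$ has $y'(v)>0$.
\end{lemma}

\begin{proof}
Let $A:=\{u:y(u)>y'(u)\}\subseteq\widehat U$.
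Every $u\in A$ has $\res(u)=d(u)\ge\res'(u)$.

If an arc $(u,w)$ leaves $A$ and $x'(u,w)>0$, then $y(u)>y'(u)\ge y'(w)\ge y(w)$, and so $x(u,w)=y(u)>x'(u,w)$.
If an arc $(w,u)$ enters $A$ and $x(w,u)>0$, then $y'(w)\ge y(w)\ge y(u)>y'(u)$, and so $x'(w,u)=y'(w)\ge x(w,u)$.
Hence $x\ge x'$ on leaving arcs and $x\le x'$ on entering arcs.
Since $\res(A)\ge\res'(A)$, all these inequalities are equalities.
By the first observation, both flows vanish on the arcs leaving $A$.

Suppose that $y'(v)=0$.
Note that $v\notin A$.
If $x(u,v)>0$, then $u\notin A$, so $y'(u)\ge y(u)>0$ and $x'(u,v)=y'(u)\ge x(u,v)$.
As $v$ sends nothing in either state, $\res'(v)\ge\res(v)>d(v)$.
This contradicts $v\in U'$.
\end{proof}

\begin{lemma}\label{lem:volume}
Algorithm~\ref{alg:main} maintains $\vol(U)\le K$ and runs in the time stated in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Since $K>d(s)$, the seed has positive level in every settled state.
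By Lemma~\ref{lem:full}, so does every other vertex of $U$.
Hence $\vol(U\cup T)\le\res(U)+\res(T)\le K$ in each iteration.
There are at most $K$ iterations, each taking time $\poly(r,K)$ by Lemma~\ref{lem:solve}, and $r\le K$.
\end{proof}

Next we identify the good seeds.

\begin{lemma}\label{lem:trim}
Let $C$ be as in Theorem~\ref{thm:main}.
There is a set $S\subseteq C$ with $\mu(S)\ge(1-\phi/\gamma)\mu(C)$, $|\partial S|\le N$, and
\begin{equation}\label{eqn:trim}
	|\partial(S\setminus A)|+\gamma\,\mu(A)\ge|\partial S|\qquad\text{for all }A\subseteq S.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ minimize $|\partial S|-\gamma\mu(S)$ over the subsets of $C$.
Comparing with $S\setminus A$ gives \eqref{eqn:trim}.
Comparing with $C$ gives $|\partial S|+\gamma\mu(C\setminus S)\le|\partial C|\le\min\{N,\phi\mu(C)\}$, which implies the other two claims.
\end{proof}

The following lemma is the core of the analysis.
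We prove it in the next subsection.

\begin{lemma}[Leak bound]\label{lem:leak}
Let $S\ni s$ satisfy \eqref{eqn:trim}, $\vol(S)\le k$, and $|\partial S|\le N$.
Let $(y,x)$ be a settled state for $U$ in which $\res(v)\le d(v)$ for all $v\in V$.
If
\begin{equation}\label{eqn:expand}
	|\partial A|\ge(1+\eps)\gamma\,\mu(A)\qquad\text{for all }A\subseteq S\cap U,
\end{equation}
then the total mass satisfies $K\le k\,(2r)^{12\log_2(2N)/\eps}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S$ from Lemma~\ref{lem:trim}, and let $C^{\mathrm g}:=\{v\in S:\mu(v)>0\}$.
Let $s\in C^{\mathrm g}$, so that $d(s)\le k$.
By Lemma~\ref{lem:volume}, it suffices to show that \eqref{eqn:expand} fails for the final set $U$.

If the loop ends with $T=\varnothing$, then $\res\le d$ on all of $V$.
The value of $K$ in \eqref{eqn:K} violates the conclusion of Lemma~\ref{lem:leak}, so \eqref{eqn:expand} fails.
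If the loop ends with $\Gamma(U)=\varnothing$, no hyperedge is cut by $U$.
For $A=S\cap U$ we then have $|\partial S|=|\partial A|+|\partial(S\setminus A)|$, and \eqref{eqn:trim} gives $|\partial A|\le\gamma\mu(A)$.
Since $\mu(A)\ge\mu(s)>0$, again \eqref{eqn:expand} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vertex}]
Form a hypergraph on $V(G)\cup E(G)$.
For each $v\in V(G)$ it has one hyperedge $h_v$, consisting of $v$ and the edges at $v$.
The rank is at most $\Delta+1$, and local access to $G$ simulates local access to the hypergraph.
Let $\mu=1$ on $V(G)$ and $\mu=0$ on $E(G)$.

Let $C'$ consist of $C$ and all edges with an endpoint in $C$.
It cuts $h_u$ exactly when $u$ is an outside neighbor of $C$.
So $\Phi_\mu(C')\le\phi$, $|\partial C'|\le k$, and $\vol(C')\le(2\Delta+1)k$.
With $\gamma=2\phi$ and $\eps=1/2$, Theorem~\ref{thm:main} returns a set $A'$ with $\Phi_\mu(A')<3\phi$ from half of the seeds in $C$, within the stated time.

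Output $A:=\{v:h_v\subseteq A'\}$.
Then $|A|\ge\mu(A')-|\partial A'|$, and $h_u\in\partial A'$ for each outside neighbor $u$ of $A$.
The vertex expansion of $A$ is therefore at most $3\phi/(1-3\phi)\le4\phi$.
\end{proof}

\subsection{Bounding the Mass That Leaves the Target}

This subsection proves Lemma~\ref{lem:leak}.
Fix a settled state, and write $h_e:=\max_{v\in e}y(v)$ for each hyperedge $e$.
We say that $v$ \emph{gives} $x(v,e^-)$ to $e$ and \emph{receives} $x(e^+,v)$ from $e$.
The total given and the total received both equal $x_e:=x(e^-,e^+)$.

\begin{lemma}\label{lem:edge}
Every hyperedge $e$ has the following properties.
\begin{enumerate}
	\item Only members at level $h_e$ give to $e$, and $x_e\le h_e$.
	\item Each member at level below $h_e/r$ receives at least $h_e/r$.
	\item If $0<t\le h_e$ and some member has level below $t$, then the members at levels below $t$ together receive at least $t$.
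\end{enumerate}
\end{lemma}

\begin{proof}
If $y(e^-)<h_e$, a highest member gives $h_e>y(e^-)\ge x_e$, which is impossible.
So $y(e^-)\ge h_e$.
A member $v$ that gives a positive amount has $y(v)\ge y(e^-)$, so $y(v)=y(e^-)=h_e$.
This proves (1).

If $y(e^+)<h_e/r$, then $x_e=y(e^-)\ge h_e>r\,y(e^+)$, which is more than the arcs leaving $e^+$ can carry.
So $y(e^+)\ge h_e/r$, and each member below $h_e/r$ receives $y(e^+)$.
This proves (2).

For (3), if $y(e^+)\ge t$, then any member below $t$ receives $y(e^+)\ge t$.
Otherwise $x_e=y(e^-)\ge t$, and all of it goes to members at levels at most $y(e^+)<t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leak}]
Call a hyperedge \emph{inner} if it is contained in $S$.
For $e\in\partial S$, let $g_e:=\max_{v\in e\cap S}y(v)\le h_e$.
List these values as $g_1\ge\dots\ge g_D$, where $D=|\partial S|\le N$, and define
\[
	\Lambda_i:=k+\sum_{j>i}g_j\qquad(0\le i\le D).
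\]
We show that $K\le\Lambda_0$ and then bound $\Lambda_0$ in terms of $\Lambda_D=k$.

\paragraph{Mass balance below a level.}
For $t>0$, let $A:=\{v\in S:y(v)\ge t\}\subseteq S\cap U$ and $B:=S\setminus A$.
Define:
\begin{itemize}
	\item $I$, the number of inner hyperedges that meet both $A$ and $B$;
	\item $J$, the number of $e\in\partial S$ that meet $B$ and have $g_e\ge rt$;
	\item $n$, the number of $e\in\partial S$ that meet $A$, that is, that have $g_e\ge t$.
\end{itemize}
We use Lemma~\ref{lem:edge} to bound the net amount that $B$ receives from each hyperedge.
An inner hyperedge contained in $B$ contributes zero.
A hyperedge that meets $A$ takes nothing from $B$, by (1).
It contributes at least $t$ if it is counted in $I$, by (3), or in $J$, by (2).
Finally, consider $e\in\partial S$ with $g_e<t$.
If it takes anything from $B$, then $h_e=g_e$, so it contributes at least $-g_e$, by (1).
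Since $\res(B)\le\vol(S)\le k$, we obtain
\begin{equation}\label{eqn:balance}
	K\cdot\mathbf 1[s\in B]+t\,(I+J)\le\Lambda_n.
\end{equation}
Taking $t$ larger than all levels gives $K\le\Lambda_0$.

\paragraph{Many hyperedges cross the level.}
Fix $i$ with $g_i>0$, and take $t:=g_i/r$, so that $n\ge i$.
Let $b$ be the number of hyperedges in $\partial S$ that do not meet $B$.
Each of the first $i$ hyperedges of $\partial S$ is counted in $b$ or in $J$, so $b+J\ge i$.
We have $|\partial B|=I+D-b$ and $|\partial A|=I+n$.
Thus \eqref{eqn:trim} and \eqref{eqn:expand} give
\[
	I\ge b-\gamma\mu(A)\ge b-\frac{I+n}{1+\eps}.
\]
Adding $J$ yields $I+J\ge i-(I+J+n)/(1+\eps)$.
With $c:=\eps/(2+\eps)$, this rearranges to
\begin{equation}\label{eqn:threads}
	I+J\ge\frac{\eps i-(n-i)}{2+\eps}\ge ci-(n-i).
\end{equation}

\paragraph{One block of leaks.}
We have $g_j\ge t$ for $j\le n$ and $g_j<t$ for $j>n$.
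Hence $\Lambda_m\ge\Lambda_n+t(n-m)$ for every $m\in\{0,\dots,D\}$, whether $m\le n$ or $m>n$.
Combining this with \eqref{eqn:balance} and \eqref{eqn:threads} eliminates $n$:
\[
	\Lambda_m\ge t\bigl(ci-(m-i)\bigr).
\]
Choose $m:=\min\{D,\lfloor(1+c/2)i\rfloor\}\ge i$.
Then $\Lambda_m\ge ci\,g_i/(2r)$, and so
\begin{equation}\label{eqn:block}
	\Lambda_{i-1}\le\Lambda_m+\Bigl(\frac{ci}{2}+1\Bigr)g_i
	\le\Bigl(1+r+\frac{2r}{ci}\Bigr)\Lambda_m
	\le2r\Bigl(1+\frac1{ci}\Bigr)\Lambda_m.
\end{equation}
The resulting bound on $\Lambda_{i-1}$ also holds when $g_i=0$, since then $\Lambda_{i-1}=\Lambda_m$.

\paragraph{Multiplying the blocks.}
If $D=0$, then $K\le\Lambda_0=k$.
Otherwise apply \eqref{eqn:block} with $i=1$, then with $i=m+1$, and so on until $m=D$.
Each new index exceeds the previous one by a factor of more than $1+c/2$, and $\ln(1+c/2)\ge c/3$.
So there are at most $1+(3/c)\ln N$ blocks.
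The indices are distinct, so the factors $1+1/(ci)$ have product at most $\exp((1+\ln N)/c)$.
Using $1/c\le3/\eps$ and $2r\ge4$, we conclude that
\[
	K\le\Lambda_0\le k\,(2r)^{1+9(\ln N)/\eps}\exp\bigl(3(1+\ln N)/\eps\bigr)
	\le k\,(2r)^{12\log_2(2N)/\eps}. \qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Throughout this section, the names of vertices and hyperedges are assigned by uniformly random permutations, and lists are returned in order of name.
Equivalently, each name is drawn when its object is first seen.
The distribution of the answers then depends only on the isomorphism type of the explored part.

\subsection{Hypergraphs}

We hide the target inside a hypergraph that looks like a tree.

\begin{lemma}\label{lem:hide}
Let $2\le a<r$, $\Delta\ge2$, and $\ell\ge1$.
Let $(C,E_0)$ be a hypergraph with degrees at most $\Delta$ and hyperedges of size $a$, whose incidence graph has no cycle of length at most $4\ell$.
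Let $q\le\frac14\bigl(\frac{r-1}{a-1}\bigr)^{\ell}$.
There is a random hypergraph of rank at most $r$ on $\poly(q,r,\Delta,|C|)$ vertices, containing the vertex set $C$, in which
\[
	\vol(C)=\Delta|C|\qquad\text{and}\qquad|\partial C|\le\Delta|C|-(a-1)|E_0|.
\]
From any seed in $C$, with probability at least $1/2$, every nonempty set $A$ of vertices queried by a $q$-query algorithm satisfies
\begin{equation}\label{eqn:tree}
	\Phi(A)>\frac1\Delta\Bigl(\Delta-1-\frac1{r-1}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Add singleton hyperedges until every vertex of $C$ has degree $\Delta$.
Exactly $\Delta|C|-(a-1)|E_0|$ hyperedges now meet $C$.
Add new vertices and empty hyperedges until there are $rZ$ vertices and $\Delta Z$ hyperedges in total.
Give each vertex $\Delta$ slots and each hyperedge $r$ slots, and match the unused vertex slots to the unused hyperedge slots uniformly at random.
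Merge any repeated incidences.
The claims about $C$ hold.

Expose the matching as the algorithm runs, which takes at most $2\Delta rq$ exposures.
Call an exposure bad if the partner slot belongs to an object already seen or to a hyperedge meeting $C$.
There are only $\poly(q,r,\Delta,|C|)$ such slots.
So for a polynomially large $Z$, a bad exposure occurs with probability at most $1/4$.
Until one occurs, the run coincides with a run on the hypergraph $H^\infty$ in which every unused slot leads to its own infinite hypertree with degrees $\Delta$ and hyperedges of size $r$.

Let $\mathcal T$ be the infinite hypertree with these parameters, rooted at the seed.
By the girth condition, the part of $H^\infty$ that can be seen without querying a vertex of $C$ at distance $\ell$ from the seed embeds in $\mathcal T$.
Compose this embedding with a uniformly random automorphism of $\mathcal T$ that fixes the root.
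Run the algorithm on $\mathcal T$, independently of the automorphism.
At most a fraction $\bigl(\frac{a-1}{r-1}\bigr)^\ell$ of the vertices at depth $\ell$ are images of vertices of $C$.
So the algorithm queries such an image with probability at most $1/4$.
Altogether, with probability at least $1/2$, the actual run coincides with a run on $\mathcal T$.

It remains to prove \eqref{eqn:tree} for a finite nonempty set $A$ in $\mathcal T$.
The incidence graph of $A$ and the hyperedges that meet it is a forest, so $\sum_{e:\,e\cap A\ne\varnothing}(|e\cap A|-1)<|A|$.
Since $\sum_e|e\cap A|=\Delta|A|$, more than $(\Delta-1)|A|$ hyperedges meet $A$.
Fewer than $|A|/(r-1)$ of them are contained in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the theorem of Erd\H{o}s and Sachs~\cite{ES63} in the following form: for all $a,g\ge3$, there is an $a$-regular graph of girth at least $g$ on at most $a^g$ vertices.

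For (1), take such a graph with $g=4\ell+1$.
Let $C$ be its vertex set, and let $E_0$ consist of the open neighborhoods of its vertices.
The incidence graph is the bipartite double cover of the graph, so its girth is at least $g$.
Apply Lemma~\ref{lem:hide} with $\Delta=a$.
Then $\vol(C)\le a^{4\ell+2}\le k$ and $\Phi(C)\le1/a$, while the right side of \eqref{eqn:tree} exceeds $1/2$.
The stated $q$ equals $\frac14(r/a)^\ell$, which is at most $\frac14\bigl(\frac{r-1}{a-1}\bigr)^\ell$.

For (2), let $L:=\lfloor1/(12\eps)\rfloor$, so that $r-1\ge6L$.
Take a cubic graph of girth at least $2h+1$ on $n_0\le3^{2h+1}$ vertices, and replace each edge by a path with $L$ edges.
The result $(C,E_0)$ has $|C|=n_0(3L-1)/2$ and $|E_0|=3Ln_0/2$.
Lemma~\ref{lem:hide} applies with $a=2$, $\Delta=3$, and $\ell=Lh$.
It gives
\[
	3\Phi(C)\le2-\frac1{3L-1}<2-\frac1{3L}=:3\phi,
	\qquad
	3\Phi(A)>2-\frac1{6L}>\Bigl(1+\frac1{12L}\Bigr)3\phi\ge(1+\eps)\,3\phi.
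\]
For all large $h$ we have $\vol(C)\le k:=27^h$, and we may take $q=\frac14(r-1)^{Lh}=k^{\Omega((\log r)/\eps)}$.
\end{proof}

\subsection{Directed Multigraphs}

In the next construction many seeds share their exits, but one can discover this only by guessing a long path against the direction of the arcs.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Let $w:=L^2$ and $M:=L^j$.
Let $P$ be a complete binary tree with $L$ layers, directed toward its root.
Fix \emph{special} leaves $\rho_1,\dots,\rho_M$, one below each vertex at depth $\log_2M$.

\paragraph{Construction.}
For $1\le i\le j$, $x\in[M]^{i-1}$, and $\pi\in P^{j-i}$, take a copy $T(x,\pi)$ of $P$ whose arcs have multiplicity $w^i$.
Its vertices have \emph{tier} $i$.
Add one vertex of tier $j+1$ for each $x\in[M]^j$.
Every vertex of tier $i\ge2$ sends one \emph{side arc} of multiplicity $w^{i-1}$, as follows.
\begin{itemize}
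	\item The vertex $x\in[M]^j$ sends it to the leaf $\rho_{x_j}$ of $T((x_1,\dots,x_{j-1}),\varnothing)$.
	\item The vertex $p$ of $T((x_1,\dots,x_{i-1}),\pi)$ sends it to the leaf $\rho_{x_{i-1}}$ of $T((x_1,\dots,x_{i-2}),\pi p)$.
\end{itemize}
Every vertex of tier $1$ sends an \emph{exit} arc of multiplicity $1$.
The root of every copy of tier $i$ sends an exit arc of multiplicity $w^i$.
Every vertex of tier $i$ receives an \emph{entry} arc of multiplicity $w^i$.
The other end of each exit or entry arc is the root of a private \emph{padding tree}.
This is a complete binary tree of depth $q:=2^{L/2}$, with arcs in both directions that have the multiplicity of that exit or entry arc.
A vertex of tier $i$ has degree at most $5w^i$, and a padding vertex has degree at most six times the multiplicity of its tree.

\paragraph{The target.}
Let $Q\subseteq P$ be the union of the paths from the special leaves to the root, so that $|Q|\le ML$.
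Let $C$ consist of the vertices of tier $j+1$ and the $Q$-vertices of all copies with $\pi\in Q^{j-i}$.
There are at most $M^{j-1}L^{j-i}$ such copies of tier $i$.
Only exit arcs leave $C$, so
\[
	|\delta^+(C)|\le\sum_{i=1}^jM^{j-1}L^{j-i}w^i+M^jL^j\le3M^jL^j.
\]
The vertices of tier $j+1$ have total volume between $M^jL^{2j+2}$ and $2M^jL^{2j+2}$.
The rest of $C$ has volume at most $\sum_{i=1}^j5M^jL^{j-i+1}w^i\le10M^jL^{2j+1}$.
This gives the stated volume and conductance, and the vertices of tier $j+1$ make up a $1-10/L$ fraction of the volume.

\paragraph{What the algorithm sees.}
Let the seed be $x\in[M]^j$.
Let $W$ be the subgraph induced by the seed, all copies $T((x_1,\dots,x_{i-1}),\pi)$ for $1\le i\le j$, and the padding trees of these vertices.
Each copy in $W$ receives exactly one side arc from $W$, at its leaf $\rho_{x_i}$.
The only arcs between $W$ and the rest of the graph are side arcs into the other special leaves.
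So the run coincides with a run on $W$ until one of those leaves is queried.

Each such leaf lies in a subtree with $2^{L-1}/M$ leaves that does not contain $\rho_{x_i}$.
These leaves are all equivalent under automorphisms of $W$ that fix the seed.
Hence one of the other special leaves is queried with probability at most $qM/2^{L-1}\le1/2$.

\paragraph{Sets in $W$ expand.}
The algorithm cannot query a leaf of a padding tree.
To each other vertex $v$ of $W$ we assign a directed path from $v$ to a padding leaf.
A padding vertex moves to its first child and then always to the second child.
A vertex of tier $i\ge2$ takes its side arc, the path to the root of the copy it enters, and that root's exit arc of multiplicity $w^{i-1}$.
A vertex of tier $1$ takes its exit arc of multiplicity $1$.
After an exit arc, the path always moves to the second child.

These paths are arc-disjoint, and all arcs on the path of $v$ have multiplicity at least $d(v)/(6w)$.
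So every set $A$ of queried vertices has $|\delta^+(A)|\ge\vol(A)/(6w)$.
Reversed paths through the padding trees, ending with the entry arc for a vertex outside the padding, give the same bound for $|\delta^-(A)|$.
\end{proof}

\section{Concluding Remarks}

For $r\ge1/\eps$ and small $\eps$, Theorems~\ref{thm:main} and~\ref{thm:lower} show that $(1+\eps)$-approximate local clustering from a single seed has complexity
\[
	k^{\Theta((\log r)/\eps)}
\]
in hypergraphs of rank $r$.
For constant approximation factors and large $r$, the complexity is $k^{\Theta(\log r)}$.
We have not tried to optimize the constants in the exponent.

A gap remains when the approximation factor $\alpha$ grows with $r$.
Our lower bound then has exponent about $\log(r/\alpha)/\log\alpha$, while our upper bound does not improve.
Matching it would give an $r^{\delta}$-approximation in time $\poly(k,r)$ for every fixed $\delta>0$.
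It would also be interesting to extend the leak bound to hyperedges with general symmetric submodular splitting costs.
Theorem~\ref{thm:directed} shows that the symmetry cannot simply be dropped.

\begin{thebibliography}{BCCFV10}
\small
\bibitem[ACDOT23]{ACDOT23} K.~Ameranis, A.~Chen, A.~DePavia, L.~Orecchia, and E.~Tani. Hypergraph diffusions and resolvents for norm-based hypergraph Laplacians. arXiv:2307.11042, 2023.
\bibitem[ACL07]{ACL07} R.~Andersen, F.~Chung, and K.~Lang. Using PageRank to locally partition a graph. \emph{Internet Math.}, 4(1), 2007.
\bibitem[ACL08]{ACL08} R.~Andersen, F.~Chung, and K.~Lang. Local partitioning for directed graphs using PageRank. \emph{Internet Math.}, 5(1--2), 2008.
\bibitem[BCCFV10]{BCCFV10} A.~Bhaskara, M.~Charikar, E.~Chlamt\'a\v{c}, U.~Feige, and A.~Vijayaraghavan. Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. In \emph{STOC}, 2010.
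\bibitem[CCL15]{CCL15} R.~Cominetti, J.~Correa, and O.~Larr\'e. Dynamic equilibria in fluid queueing networks. \emph{Oper. Res.}, 63(1):21--34, 2015.
\bibitem[CDR26]{CDR26} M.~Chaitanya, S.~Dalleiger, and L.~Ruiz. Thresholded local hyper-flow diffusion. arXiv:2606.09340, 2026.
\bibitem[CWY26]{CWY26} G.~Cui, Z.~Wei, and M.~Yang. Revisiting local push: faster algorithms and optimal query complexity for PageRank and effective resistance. arXiv:2609.12076, 2026.
\bibitem[ES63]{ES63} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Univ. Halle, Math.-Nat.}, 12, 1963.
\bibitem[FLY21]{FLY21} K.~Fountoulakis, P.~Li, and S.~Yang. Local hyper-flow diffusion. In \emph{NeurIPS}, 2021.
\bibitem[FWY20]{FWY20} K.~Fountoulakis, D.~Wang, and S.~Yang. $p$-norm flow diffusion for local graph clustering. In \emph{ICML}, 2020.
\bibitem[KS11]{KS11} R.~Koch and M.~Skutella. Nash equilibria and the price of anarchy for flows over time. \emph{Theory Comput. Syst.}, 49(1), 2011.
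\bibitem[Law73]{Law73} E.~L. Lawler. Cutsets and partitions of hypergraphs. \emph{Networks}, 3(3), 1973.
\bibitem[LTW23]{LTW23} L.~C. Lau, K.~C. Tung, and R.~Wang. Cheeger inequalities for directed graphs and hypergraphs using reweighted eigenvalues. In \emph{STOC}, 2023.
\bibitem[LVSLG21]{LVSLG21} M.~Liu, N.~Veldt, H.~Song, P.~Li, and D.~F. Gleich. Strongly local hypergraph diffusions for clustering and semi-supervised learning. In \emph{WWW}, 2021.
\bibitem[LXYZ26]{LXYZ26} R.-H. Li, Q.~Xu, Y.~Yang, and J.~Zhou. Nearly optimal Personalized PageRank computation. arXiv:2610.06959, 2026.
\bibitem[OZ14]{OZ14} L.~Orecchia and Z.~A. Zhu. Flow-based algorithms for local graph clustering. In \emph{SODA}, 2014.
\bibitem[ST04]{ST04} D.~A. Spielman and S.-H. Teng. Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems. In \emph{STOC}, 2004.
\bibitem[SW19]{SW19} T.~Saranurak and D.~Wang. Expander decomposition and pruning: faster, stronger, and simpler. In \emph{SODA}, 2019.
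\bibitem[TMIY20]{TMIY20} Y.~Takai, A.~Miyauchi, M.~Ikeda, and Y.~Yoshida. Hypergraph clustering based on PageRank. In \emph{KDD}, 2020.
\bibitem[VBK20]{VBK20} N.~Veldt, A.~R. Benson, and J.~Kleinberg. Minimizing localized ratio cut objectives in hypergraphs. In \emph{KDD}, 2020.
\bibitem[WFHMR17]{WFHMR17} D.~Wang, K.~Fountoulakis, M.~Henzinger, M.~W. Mahoney, and S.~Rao. Capacity releasing diffusion for speed and locality. In \emph{ICML}, 2017.
\bibitem[WY26]{WY26} Z.~Wei and M.~Yang. A simple active-set method for PageRank-based local graph clustering. arXiv:2608.16339, 2026.
\bibitem[Yos16]{Yos16} Y.~Yoshida. Nonlinear Laplacian for digraphs and its applications to network analysis. In \emph{WSDM}, 2016.
\end{thebibliography}

\end{document}
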